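\documentclass[a4paper,twoside]{article}

\usepackage[left=2.5cm,right=2.0cm,top=1.5cm,bottom=1cm,includeheadfoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IS}{\mathbb{S}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Zoll deformations of the round sphere\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Berger's conjecture is now known for spheres, so a metric on $\IS^n$ whose geodesics are all closed is, up to scale, a Zoll metric. What remains is to find these metrics. By a theorem of Guillemin, every odd function on $\IS^2$ is the initial velocity of a Zoll deformation of the round metric. Kiyohara showed that this fails for $n\geq3$.

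We prove that, in every dimension, each odd function that is affine on the parallels is such an initial velocity. This is sharp for $n\geq 3$: if an odd function vanishes near the equator and is polynomial of bounded degree on the parallels, then it is an initial velocity only if the degree is at most one. The deformations are explicit. They come from a matrix version of Zoll's formula, in which the profile of a surface of revolution is replaced by a curve of similarities of Minkowski space.
\end{abstract}

\tableofcontents

\section{Introduction}

A Riemannian metric is called a \emph{Zoll metric} if all of its unit speed geodesics are periodic with the same least period, which we normalize to be $2\pi$. Berger conjectured that, on a simply connected manifold, the equality of the periods already follows from the closedness of the geodesics. For spheres this has been settled. Gromoll and Grove \cite{GG} treated dimension two, and Radeschi and Wilking \cite{RW} treated dimensions at least four. Dittmer \cite{D1,D2} recently completed dimension three, building on work of Olsen \cite{Ol}. The study of spheres with only closed geodesics is thereby reduced to the study of Zoll metrics.

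The basic existence problem goes back to Funk \cite{Fu}. Let $g_0$ be the round metric on $\IS^n$. We call a smooth function $f$ on $\IS^n$ \emph{integrable} if there is a smooth family $g_\varepsilon$ of Zoll metrics through $g_0$ with
\[
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}g_\varepsilon=2fg_0 .
\]
An integrable function has mean zero on every great circle, and is therefore odd. For $n=2$, Guillemin \cite{Gu} proved with the Nash--Moser theorem that every odd function is integrable, and LeBrun and Mason \cite{LM} later described Zoll surfaces by twistor methods. Ambrozio, Marques and Neves \cite{AMN} extended Guillemin's theorem to all dimensions with minimal hypersurfaces in place of geodesics.

For geodesics and $n\geq3$ the problem is overdetermined, since a metric depends on $n$ variables while the geodesics form a family of dimension $2n-2$. The linearized problem was solved by Tsukamoto \cite{Ts}. Kiyohara \cite{K1} found an obstruction of second order, which shows that not every odd function is integrable. On the positive side, Weinstein carried Zoll's surfaces of revolution \cite{Zo} over to all dimensions, so odd functions of a single coordinate are integrable. We refer to \cite[Chapter~4]{Be} for Weinstein's constructions, and to \cite{K2} for examples obtained by separation of variables.

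Write the points of $\IS^n\subset\IR\times\IR^n$ as $(t,x)$. The level sets of $t$ are the \emph{parallels}, and $\{t=0\}$ is the \emph{equator}. Our first result shows that a function need not be constant on the parallels in order to be integrable.

\begin{theoremx}\label{thmA}
Let $n\geq2$. Every smooth odd function on $\IS^n$ whose restriction to each parallel is an affine function of $x$ is integrable.
\end{theoremx}

Kiyohara \cite{K1} also determined the odd polynomials for which his obstruction vanishes. Up to rotations, terms of degree at most three, and an exceptional family in degree $21$, they are the polynomials that are affine on the parallels. By Theorem~\ref{thmA}, this whole infinite series meets no further obstruction. We know of no earlier proof of this, even for $f=t^4x_1$ on $\IS^3$. Kiyohara's list is not used in our proofs.

Our second result shows that affine functions are exactly where the freedom of an arbitrary profile ends.

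\begin{theoremx}\label{thmB}
Let $n\geq3$, and let $f$ be a smooth odd function on $\IS^n$ that vanishes near the equator. Suppose that the restrictions of $f$ to the parallels are polynomials in $x$ of bounded degree. Then $f$ is integrable if and only if these restrictions are affine.
\end{theoremx}

Some assumption like the one at the equator is needed, because $x_1^5$ is integrable. We do not settle Funk's problem for arbitrary odd functions.

Theorem~\ref{thmA} follows from a closed formula for Zoll metrics. Away from the poles, put
\[
\rho=\sqrt{1-t^2},\qquad x=\rho y\quad\text{with }y\in\IS^{n-1},\qquad \hat y=(1,y)\in\IR^{1+n}.
\]
Let $\langle Z,W\rangle=-Z_0W_0+Z_1W_1+\dots+Z_nW_n$ be the Lorentz form. For $k\in\IR^n$ let
\[
B(k)=\begin{pmatrix}0&k^{T}\\ k&0\end{pmatrix}
\]
be the corresponding infinitesimal boost. Given smooth \emph{even} functions $a\colon[-1,1]\to\IR$ and $b,c\colon[-1,1]\to\IR^n$, we define matrices depending on $t\in(-1,1)$ by
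\begin{equation}\label{eqdata}
K=t^2\rho\,B(b),\qquad S=t^2a\,I+\frac{t^2}{\rho}B(c),\qquad
\Lambda=\rho^2e^{K},\qquad A=\frac12\frac{d\Lambda}{dt}+\rho^2e^{K/2}Se^{K/2}.
\end{equation}
They give an $\IR^{1+n}$-valued function $Z$, an $\IR^{1+n}$-valued one-form $\Theta$, and a symmetric tensor $g$:
\begin{equation}\label{eqmetric}
Z=\Lambda\hat y,\qquad \Theta=\Lambda\,d\hat y+A\hat y\,dt,\qquad
g=g[a,b,c]=\frac{\langle\Theta,\Theta\rangle}{Z_0}+\frac{\Theta_0^2}{Z_0(1-Z_0)} .
\end{equation}

\begin{theoremx}\label{thmC}
Let $n\geq2$. The function $v=(1-Z_0)/t^2$ extends smoothly to $\IS^n$. If $v>0$ on $\IS^n$, then $g$ extends smoothly to $\IS^n$ as well. If moreover the extension is positive definite, then it is a Zoll metric. Both conditions hold when $a,b,c$ are small in $C^1$.
\end{theoremx}

For $b=c=0$, formula \eqref{eqmetric} becomes $(1-t\rho^2a)^2\rho^{-2}dt^2+\rho^2|dy|^2$, which is the metric of Zoll and Weinstein. The general formula contains $2n+1$ free functions, and the matrices $\Lambda(t)$ need not commute with each other.

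Without rotational symmetry Clairaut's integral is not available, and we do not integrate the geodesic equation. Instead we match the two hemispheres with each other. On the round sphere, the distance $D$ between the points with coordinates $(t,y)$ and $(-t,y')$ satisfies $1+\cos D=\rho^2\,\hat y'\cdot\hat y$. We replace the right side by $\hat y'\cdot\Lambda(t)\hat y$ and use $D$ as the generating function of a map $\sigma$ between the unit cotangent bundles of the two hemispheres. The derivative of $\Lambda$ splits as $A(t)-A(-t)$, and each hemisphere receives one of the two summands. It follows that $\sigma$ takes each geodesic arc in the northern hemisphere to a geodesic arc in the southern hemisphere, and that the two arcs form a closed geodesic.

Two familiar ideas lie behind this. Bilinear generating functions on a product of spheres occur in the work of Moser and Veselov \cite{MV} on discrete integrable systems. The auxiliary metric of Section~\ref{secaux} is a curved version of the Jacobi metric of the Kepler problem at energy zero.

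For Theorem~\ref{thmB} we start from Kiyohara's obstruction, which we derive again in the form that we need. Central projection and John's equation \cite{Jo} turn it into a condition on planes in $\IR^n$. For the part of $f$ of highest degree, this condition is a quadratic Volterra equation whose only solution is zero.

\section{Preliminaries}

Throughout the paper $n\geq2$. A dot denotes the Euclidean inner product, extended bilinearly to complex vectors. Products of one-forms are symmetric products.

\subsection{Geodesic flow}

We regard the geodesic flow $\Phi_\tau$ of a Riemannian manifold $M$ as a flow on the unit cotangent bundle $S^*M$. Let $\alpha$ be the restriction of the Liouville form to $S^*M$. The generator $\mathcal X$ of the flow spans the kernel of $d\alpha$ and satisfies $\alpha(\mathcal X)=1$. Moreover, $\Phi_\tau(-\xi)=-\Phi_{-\tau}(\xi)$.

\subsection{Minkowski space}

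We write the elements of $\IR^{1+n}$ as $W=(W_0,\vec W)$. The Lie algebra $\mathfrak{so}(1,n)$ is the direct sum of $\mathfrak{so}(n)$ and the space of boosts $B(k)$. The bracket with a boost maps each of these summands into the other. We have
\begin{equation}\label{eqboost}
\big(e^{B(k)}W\big)_0=\cosh|k|\;W_0+\frac{\sinh|k|}{|k|}\,k\cdot\vec W .
\end{equation}

Let $J=\diag(1,-1,\dots,-1)$, so that $JB(k)=-B(k)J$. The matrices $\Lambda$ and $A$ in \eqref{eqdata} are symmetric. Since $K$ and $S$ are even in $t$, we obtain
\begin{equation}\label{eqsymmetries}
\Lambda(-t)=\Lambda(t),\qquad A(t)-A(-t)=\frac{d\Lambda}{dt}(t),\qquad \Lambda J\Lambda=\rho^4J .
\end{equation}
Furthermore,
\begin{equation}\label{eqXi}
\Lambda^{-1}A=-\frac{t}{\rho^2}I+\Xi,\qquad
\Xi=\frac12e^{-K}\frac{d}{dt}e^{K}+e^{-K/2}Se^{K/2}\in\IR I\oplus\mathfrak{so}(1,n).
\end{equation}
The vector $\hat y$ is null and $\Lambda$ is a similarity of the Lorentz form that preserves the future cone. Hence
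\begin{equation}\label{eqnull}
\langle Z,Z\rangle=0,\qquad Z_0>0,\qquad \langle Z,\Theta\rangle=0 .
\end{equation}

\subsection{An auxiliary metric}\label{secaux}

Let $z\in\IR^n$ with $0<|z|<1$. Put $R=|z|$ and $e=z/R$, and consider the inner product
\[
m_z(\theta,\theta)=\frac{|\theta|^2}{R}+\frac{(e\cdot\theta)^2}{1-R},\qquad\theta\in\IR^n .
\]
Its eigenvalue is $1/R$ on $e^\perp$ and $1/(R-R^2)$ on $e$. The linear form $\theta\mapsto\nu\cdot\theta$ therefore has squared norm $R|\nu|^2-(z\cdot\nu)^2$. We call $\nu$ a \emph{unit covector at $z$} if this number is $1$. In that case we define the \emph{angle} $D\in(0,2\pi)$ and the \emph{foot} $y'\in\IR^n$ of $\nu$ by
\begin{equation}\label{eqanglefoot}
\cot\frac D2=-z\cdot\nu,\qquad y'=-e-\sin D\;\nu .
\end{equation}
Both depend smoothly on $(z,\nu)$.

\begin{lemma}\label{lemfoot}
\begin{enumerate}[label=(\roman*)]
\item The angle and the foot of a unit covector at $z$ satisfy $|y'|=1$ and $R+z\cdot y'=1+\cos D$.
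\item Conversely, let $y'\in\IS^{n-1}$ and $D\in(0,2\pi)\setminus\{\pi\}$ satisfy $R+z\cdot y'=1+\cos D$. Then $\nu=-(e+y')/\sin D$ is a unit covector at $z$ with angle $D$ and foot $y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the identities $\sin D\cot\frac D2=1+\cos D$ and $\sin^2D=2(1+\cos D)\sin^2\frac D2$. If $z\cdot\nu=-\cot\frac D2$, then $\nu$ is a unit covector precisely when $R|\nu|^2=1/\sin^2\frac D2$.

In (i) this gives $R+z\cdot y'=-\sin D\;z\cdot\nu=1+\cos D$ and
\[
R|y'|^2=R+2\sin D\;z\cdot\nu+\sin^2D\;R|\nu|^2=R .
\]
In (ii) we find $z\cdot\nu=-(1+\cos D)/\sin D=-\cot\frac D2$ and $R|\nu|^2=2(R+z\cdot y')/\sin^2D=1/\sin^2\frac D2$.
\end{proof}

\section{Smoothness of the metrics}

Formula \eqref{eqmetric} has apparent singularities along the equator, where $Z_0=1$, and at the poles, where $Z_0=0$. We check that they are removable. Put $k=t^2\rho\,b$, so that $K=B(k)$.

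\begin{prop}\label{propsmooth}
The function $v$ extends smoothly to $\IS^n$. If $v>0$, then $g$ extends smoothly to $\IS^n$. On $\{|t|<1\}$ we have $\Theta_0=t\vartheta$ for a smooth one-form $\vartheta$, and along the equator
\begin{equation}\label{eqequator}
\Theta=d\hat y,\qquad \vartheta=-v\,dt,\qquad g=v\,dt^2+|dy|^2 .
\end{equation}
If $a,b,c$ tend to zero in $C^1$, then $v\to1$ and $g\to g_0$ uniformly. If they depend smoothly on a parameter, then so do $v$ and $g$.
\end{prop}

\begin{proof}
By \eqref{eqboost} we have $Z_0=\rho^2u$, where
\[
u=\cosh|k|+\frac{\sinh|k|}{|k|}\,k\cdot y>0,\qquad |k|^2=t^4\rho^2|b|^2,\qquad k\cdot y=t^2\,b\cdot x .
\]
Thus $u=1+t^2u_1$ with $u_1$ smooth on $\IS^n$, and $v=1-\rho^2u_1$ is smooth. Assume from now on that $v>0$.

\emph{The equator.} The form $\Theta$ is smooth on $\{|t|<1\}$. Writing $d_y$ for the differential along the parallels, we have
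\[
\Theta_0=d_yZ_0+\Big(\tfrac12\partial_tZ_0+\rho^2\big(e^{K/2}Se^{K/2}\hat y\big)_0\Big)dt .
\]
Since $Z_0=1-t^2v$ and $S$ contains the factor $t^2$, this equals $t\vartheta$, where $\vartheta$ is smooth and $\vartheta=-v\,dt$ for $t=0$. Hence
\[
g=\frac{\langle\Theta,\Theta\rangle}{Z_0}+\frac{\vartheta^2}{Z_0v}
\]
is smooth on $\{|t|<1\}$. Together with $\Lambda(0)=I$ and $A(0)=0$, this gives \eqref{eqequator}.

\emph{The poles.} Expanding \eqref{eqXi} gives
\[
\Xi=t^2aI+\sum_{j\geq0}(-\ad K)^j\Big(\frac{1}{2(j+1)!}\frac{dK}{dt}+\frac{t^2}{2^jj!\,\rho}B(c)\Big).
\]
The term in parentheses is $\rho^{-1}$ times a boost that is smooth on $[-1,1]$, and $K$ is $\rho$ times such a boost. The $j$-th summand therefore contains the factor $\rho^{j-1}$. It is a boost for even $j$ and lies in $\mathfrak{so}(n)$ for odd $j$. The even and the odd part of the series are given by entire functions of $(\ad K)^2$, which is smooth on $[-1,1]$. Consequently
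\[
\Xi=t^2aI+\rho^{-1}B(w)+\Omega
\]
with smooth maps $w\colon[-1,1]\to\IR^n$ and $\Omega\colon[-1,1]\to\mathfrak{so}(n)$.

Let $X=\rho\hat y=(\rho,x)$. By \eqref{eqXi} we have $\Theta=\rho\,e^KW$ with $W=dX+\Xi X\,dt$. The forms
\[
\vec W=dx+(t^2a\,x+w+\Omega x)\,dt,\qquad \rho W_0=(-t+t^2\rho^2a+w\cdot x)\,dt
\]
are smooth on $\IS^n$. By \eqref{eqboost}, it follows that $(e^KW)_0=W_0+\rho\eta$ with a smooth one-form $\eta$. We insert this into \eqref{eqmetric} and use $1/(1-Z_0)=1+\rho^2u/(1-Z_0)$. The terms $\pm W_0^2$ cancel, and we obtain
\[
u\,g=|\vec W|^2+2(\rho W_0)\,\eta+\rho^2\eta^2+\frac{u\,(\rho W_0+\rho^2\eta)^2}{1-Z_0}.
\]
This is smooth on $\{t\neq0\}$, poles included.

In both regions, the coefficients of $g$ are smooth functions of the point and of the values of $a,b,c$ and $db/dt$. The same holds for $v$. For $a=b=c=0$ we have $v=1$ and $g=\rho^{-2}dt^2+\rho^2|dy|^2=g_0$. This proves the last two assertions.
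\end{proof}

\section{Closedness of the geodesics}

In this section we assume that $v>0$ and that $g$ is positive definite. We first construct the involution that exchanges the two hemispheres. We then determine its limit at the equator and deduce Theorem~\ref{thmC}. Primes in this section do not denote derivatives.

Let $M_0=\{0<|t|<1\}\subset\IS^n$. Write $Z=(R,z)$ and $\Theta=(\Theta_0,\theta)$, and put $e=z/R$. By \eqref{eqnull} we have $R=|z|$ and $\Theta_0=e\cdot\theta$. On $M_0$ we also have $0<R<1$, and \eqref{eqmetric} becomes
\[
g=m_z(\theta,\theta).
\]
In particular $\theta$ identifies each tangent space of $M_0$ with $\IR^n$. The elements of $S^*M_0$ are therefore the triples $(t,y,\nu)$ in which $\nu$ is a unit covector at $z=z(t,y)$, and $\alpha=\nu\cdot\theta$. The angle $D$ and the foot $y'$ are smooth functions on $S^*M_0$. By Lemma~\ref{lemfoot}(i) they satisfy
\begin{equation}\label{eqgenerating}
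1+\cos D=\hat y'\cdot\Lambda(t)\hat y .
\end{equation}
The set $\{D\neq\pi\}=\{z\cdot\nu\neq0\}$ is dense in $S^*M_0$.

\begin{prop}\label{propinvolution}
There is a smooth involution $\sigma$ of $S^*M_0$ of the form $\sigma(t,y,\nu)=(-t,y',\nu')$ such that
\begin{equation}\label{eqliouville}
\alpha+\sigma^*\alpha=dD .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eqsymmetries}, the value of $Z$ at the point $(-t,y')$ is $(R',z')=\Lambda(t)\hat y'$. Put $e'=z'/R'$. Let $V$ be the image of the vector $(0,\nu)$ under $\Lambda(t)$, and define
\[
\nu'=\frac{\vec V+V_0\,y}{R'} .
\]
This is a smooth function on $S^*M_0$. By \eqref{eqanglefoot} we have $\hat y'=JZ/R-\sin D\,(0,\nu)$. Applying $\Lambda$ and using $\Lambda J\Lambda=\rho^4J$, we get
\[
(R',z')=\frac{\rho^4}{R}\,(1,-y)-\sin D\;V .
\]
Hence $z'+R'y=-\sin D\,(\vec V+V_0y)$, that is,
\begin{equation}\label{eqnuprime}
\sin D\;\nu'=-(e'+y).
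\end{equation}

Since $\Lambda$ is symmetric, \eqref{eqgenerating} can also be read as $R'+z'\cdot y=1+\cos D$. For $D\neq\pi$, Lemma~\ref{lemfoot}(ii) now shows that $\nu'$ is a unit covector at $z'$ with angle $D$ and foot $y$. By continuity this holds everywhere, so $\sigma$ maps $S^*M_0$ to itself. Equation \eqref{eqnuprime}, applied at the point $(-t,y',\nu')$, and \eqref{eqanglefoot} show that $\sigma^2=\id$ on $\{D\neq\pi\}$, and hence everywhere.

It remains to prove \eqref{eqliouville}. From \eqref{eqanglefoot} and $\Theta_0=e\cdot\theta$ we obtain
\[
\sin D\;\alpha=-(e+y')\cdot\theta=-\hat y'\cdot\Theta=-\hat y'\cdot\big(\Lambda(t)\,d\hat y+A(t)\hat y\,dt\big).
\]
The involution $\sigma$ preserves $D$, exchanges $y$ and $y'$, and changes the sign of $t$. Therefore
\[
\sin D\;\sigma^*\alpha=-\hat y\cdot\big(\Lambda(t)\,d\hat y'-A(-t)\hat y'\,dt\big).
\]
We add the two equations. By \eqref{eqsymmetries}, \eqref{eqgenerating} and the symmetry of the matrices,
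\[
\sin D\,(\alpha+\sigma^*\alpha)=-d\big(\hat y'\cdot\Lambda(t)\hat y\big)=\sin D\;dD .
\]
This proves \eqref{eqliouville} on a dense set, and so everywhere.
\end{proof}

Write $\dot t=\mathcal Xt$. A unit covector over the equator is called \emph{transversal} if $\dot t\neq0$ there.

\begin{lemma}\label{lemlimit}
Let $\xi\in S^*M_0$ tend to a transversal covector $\xi_0$. Then $\sigma(\xi)\to-\xi_0$. Moreover, $D(\xi)\to0$ if $t\dot t>0$ during the approach, and $D(\xi)\to2\pi$ if $t\dot t<0$.
\end{lemma}

\begin{proof}
Since $\Lambda=I+O(t^2)$, we have $R=1+O(t^2)$, $e=y+O(t^2)$ and $e'=y'+O(t^2)$. Decompose $\theta=t\vartheta\,e+\theta^\perp$ with $\theta^\perp\perp e$. By \eqref{eqequator}, the pair $(\vartheta,\theta^\perp)$ identifies the tangent spaces with $\IR\oplus e^\perp$ in a neighborhood of the equator, the equator included. We can therefore write covectors there as
\[
\xi=p\,\vartheta+\nu^\perp\cdot\theta^\perp,\qquad p\in\IR,\quad\nu^\perp\in e^\perp .
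\]
On $M_0$ this corresponds to $\nu=(p/t)e+\nu^\perp$. Along the equator, \eqref{eqequator} gives $\dot t=-p$. Thus $(p,\nu^\perp)$ converges to a pair $(p_0,\nu_0^\perp)$ with $p_0\neq0$.

The equation $\cot\frac D2=-Rp/t$ proves the assertion about $D$. It also gives
\[
\frac{\sin D}{t}=-\frac{2Rp}{t^2+R^2p^2}\longrightarrow-\frac{2}{p_0}.
\]
By \eqref{eqanglefoot} we have $y'=\delta e-\sin D\,\nu^\perp$, where $\delta=-1-p\sin D/t\to1$. Hence $y'-y\to0$ and
\[
\delta y=e'+\sin D\;\nu^\perp+O(t^2).
\]
By \eqref{eqnuprime}, the component of $\nu'$ orthogonal to $e'$ therefore tends to $-\nu_0^\perp$. The $p$-coordinate of $\sigma(\xi)$ is
\[
-t\,\nu'\cdot e'=\frac{t\,(1+y\cdot e')}{\sin D}\longrightarrow-p_0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lemorbits}
There is a positive function $\varphi$ on $S^*M_0$ with $d\sigma(\mathcal X)=\varphi\,\mathcal X\circ\sigma$ and $\mathcal XD=1+\varphi$.
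\end{lemma}

\begin{proof}
By \eqref{eqliouville}, the diffeomorphism $\sigma$ satisfies $\sigma^*d\alpha=-d\alpha$. This gives the first equation with a nowhere vanishing function $\varphi$. Evaluating \eqref{eqliouville} on $\mathcal X$ gives the second.

From $t\circ\sigma=-t$ we get $\varphi\cdot(\dot t\circ\sigma)=-\dot t$. By Lemma~\ref{lemlimit}, $\varphi$ therefore tends to $1$ at every transversal covector, from either side. The parts of $S^*M_0$ over the two hemispheres are connected, so $\varphi>0$.
\end{proof}

We can now close up the geodesics.

\begin{proof}[Proof of Theorem \ref{thmC}]
In view of Proposition~\ref{propsmooth}, it remains to show that $g$ is a Zoll metric. Call a geodesic \emph{generic} if it avoids the poles and is nowhere tangent to the equator. The initial covectors of the other geodesics lie in smooth images of manifolds of dimensions $n$ and $2n-2$. Since $\dim S^*\IS^n=2n-1$, the generic geodesics are dense.

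Let $\xi(\tau)$ be the orbit of a generic geodesic. On $S^*M_0$ we have $\mathcal XD>1$ and $0<D<2\pi$, so the geodesic leaves each hemisphere in finite time. We may assume that it enters $\{t>0\}$ at time $0$ and returns to the equator for the first time at time $T$. By Lemma~\ref{lemlimit}, $D(\xi(\tau))$ tends to $0$ for $\tau\searrow0$ and to $2\pi$ for $\tau\nearrow T$. Hence
\[
\bar\tau(\tau)=\int_0^\tau\varphi(\xi(r))\,dr=D(\xi(\tau))-\tau
\]
increases from $0$ to $2\pi-T$. By Lemma~\ref{lemorbits}, the curve $\sigma(\xi(\tau))$ is an orbit of the geodesic flow with time parameter $\bar\tau$. By Lemma~\ref{lemlimit}, it tends to $-\xi(0)$ as $\tau\searrow0$. Therefore
\begin{equation}\label{eqpartner}
\sigma(\xi(\tau))=\Phi_{\bar\tau}(-\xi(0))=-\xi(-\bar\tau),\qquad 0<\tau<T .
\end{equation}
Letting $\tau\nearrow T$ and using Lemma~\ref{lemlimit} once more, we obtain $\xi(T)=\xi(T-2\pi)$. So generic geodesics have period $2\pi$.

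Equation \eqref{eqpartner} also shows that, along a generic geodesic, the function $t$ changes sign exactly twice on $\IR/2\pi\IZ$ and satisfies $\max t=-\min t$. By continuity, every geodesic has period $2\pi$ and satisfies $\max t=-\min t$.

Finally, we exclude shorter periods. A geodesic inside the equator is a geodesic of the induced metric $|dy|^2$, so its least period is $2\pi$. Along any other geodesic, $t$ takes both signs. If its least period were $2\pi/j$ with $j\geq2$, then $t$ would change sign at least four times on $\IR/2\pi\IZ$. The same would hold for nearby generic geodesics, which is a contradiction.
\end{proof}

\section{Functions that are affine on the parallels}

We linearize \eqref{eqmetric} at the round metric and then choose $a$ and $b$ so that the result equals $2fg_0$ up to a Lie derivative. In this section primes denote derivatives with respect to $t$. We will use $\rho'=-t/\rho$ and $(t/\rho)'=\rho^{-3}$.

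\begin{lemma}\label{lemlinear}
Let $k=t^2\rho\,b$. On $\{0<|t|<1\}$, the derivative of $g[\varepsilon a,\varepsilon b,0]$ at $\varepsilon=0$ is
\[
\dot g=-\rho^2(k\cdot y)\,|dy|^2+2\,dt\,\Big(\frac{\rho^2k'}{2}-\frac kt\Big)\cdot dy-\Big(2ta+\frac1\rho\Big(\frac{\rho k}{t}\Big)'\cdot y\Big)dt^2 .
\]
\end{lemma}

\begin{proof}
Up to terms of order $\varepsilon^2$, equations \eqref{eqdata}, \eqref{eqmetric} and \eqref{eqXi} give
\begin{align*}
Z_0&=\rho^2(1+\varepsilon\,k\cdot y),\qquad 1-Z_0=t^2-\varepsilon\rho^2\,k\cdot y,\\
\langle\Theta,\Theta\rangle&=\rho^4\big(|dy|^2+\varepsilon\,dt\;k'\cdot dy\big),\\
\Theta_0&=-t\,dt+\varepsilon\Big(\rho^2\,k\cdot dy+\big(\tfrac12\rho^2\,k'\cdot y-t\,k\cdot y+t^2\rho^2a\big)dt\Big).
\end{align*}
Substituting into \eqref{eqmetric} gives the stated coefficients of $|dy|^2$ and $dt\,dy$. The coefficient of $dt^2$ is
\[
-2ta+\Big(\frac{k}{\rho^2t^2}-\frac{k'}{t}\Big)\cdot y,
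\]
and the claim follows from $(\rho k/t)'=\rho k'/t-k/(\rho t^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Write $f=h_0(t)+h(t)\cdot x$. Since $f$ is odd, $h_0$ is odd and $h$ is even. Both are smooth up to $t=\pm1$. To see this, restrict $f$ near a pole to the coordinate axes in $x$, split it into its even and odd part, and use Whitney's theorem \cite{Wh} that a smooth even function of $r$ is a smooth function of $r^2$. Put
\[
q=\frac{h_0}{t},\qquad H(t)=\int_0^th(r)\,dr,\qquad a=-\frac{q'}{t},\qquad b=\frac{2(H-th)}{t^3}.
\]
The function $q$ is smooth and even, and $H-th$ is odd and vanishes to third order at $0$. Hence $a$ and $b$ are smooth and even. For $k=t^2\rho b$ we have $(tk/\rho)'=-2th'$, that is,
\begin{equation}\label{eqk}
\rho^2k'+\frac kt=-2\rho^3h' .
\end{equation}

For $\beta\in\IR^n$ let $\beta^\perp=\beta-(\beta\cdot y)y$, a vector field on $\IS^{n-1}$. In the coordinates $(t,y)$ consider
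\[
U=(\mu_0+\mu\cdot y)\,\partial_t+\beta^\perp,\qquad
\mu_0=-\rho^2q,\qquad \mu=\rho H+\frac{\rho^2k}{2t},\qquad \beta=-\rho h-k-\frac{tH}{\rho}.
\]
As a vector field along $\IS^n\subset\IR\times\IR^n$, it equals
\[
U=\Big(\frac{t\,b\cdot x}{2}-q\Big)\big(\rho^2,-tx\big)+\big(H\cdot x,\,-tH\big)-\big(0,\;\rho^2\tilde h-(\tilde h\cdot x)x\big),\qquad \tilde h=h+t^2b .
\]
So $U$ is smooth on $\IS^n$. From $g_0=\rho^{-2}dt^2+\rho^2|dy|^2$ we compute
\begin{align*}
\mathcal L_Ug_0={}&-2\big(t\mu_0+(t\mu+\rho^2\beta)\cdot y\big)|dy|^2+2\,dt\,\Big(\frac{\mu}{\rho^2}+\rho^2\beta'\Big)\cdot dy\\
&+\frac2\rho\Big(\Big(\frac{\mu_0}{\rho}\Big)'+\Big(\frac{\mu}{\rho}\Big)'\cdot y\Big)dt^2 .
\end{align*}

We add this to the tensor $\dot g$ of Lemma~\ref{lemlinear}. Since $t\mu+\rho^2\beta=-\rho^3h-\frac12\rho^2k$, the coefficient of $|dy|^2$ in the sum is $2\rho^2h_0+2\rho^3h\cdot y=2\rho^2f$. The coefficient of $dt^2$ is
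\[
2q'-\frac2\rho(\rho q)'+\frac2\rho\,h\cdot y=\frac{2f}{\rho^2}.
\]
Since $\beta'=-\rho h'-k'-H/\rho^3$, the coefficient of $2\,dt\,dy$ is
\[
\frac{\rho^2k'}{2}-\frac kt+\frac{\mu}{\rho^2}+\rho^2\beta'=-\frac12\Big(\rho^2k'+\frac kt\Big)-\rho^3h',
\]
which vanishes by \eqref{eqk}. Thus $\dot g+\mathcal L_Ug_0=2fg_0$ on a dense set, and hence on $\IS^n$.

Let $\psi_\varepsilon$ be the flow of $U$. By Theorem~\ref{thmC} and Proposition~\ref{propsmooth}, the tensors $g_\varepsilon=\psi_\varepsilon^*\,g[\varepsilon a,\varepsilon b,0]$ form a smooth family of Zoll metrics for small $\varepsilon$. Its initial velocity is $2fg_0$.
\end{proof}

For example, $f=t^2x_1$ corresponds to $a=0$ and the constant vector $b=(-\frac43,0,\dots,0)$.

\section{Functions of higher degree on the parallels}

Let $n\geq3$. We first recall the obstruction of second order and translate it into a condition on planes in $\IR^n$. We then evaluate this condition on functions of the form $\chi(|x|^2)(x_1+ix_2)^l$, and finally reduce Theorem~\ref{thmB} to that case. Primes now mark a second variable of the same kind.

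For a unit speed great circle $\gamma$, let $\nabla^\perp f(\tau)\in\IR^{1+n}$ be the component of the gradient of $f$ at $\gamma(\tau)$ that is orthogonal to the plane of $\gamma$. The following lemma is a form of Kiyohara's condition \cite{K1}.

\begin{lemma}\label{lemsecondorder}
Let $f$ be odd and integrable. Then there is a smooth symmetric two-tensor $T_1$ on $\IS^n$ such that, for every unit speed great circle $\gamma$,
\begin{equation}\label{eqsecondorder}
\int_0^\pi\!\!\int_0^\pi|\sin(\tau-\tau')|\;\nabla^\perp f(\tau)\cdot\nabla^\perp f(\tau')\,d\tau\,d\tau'=\int_0^\pi T_1(\dot\gamma,\dot\gamma)\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
Let $g_\varepsilon=g_0+2\varepsilon fg_0+\varepsilon^2T+O(\varepsilon^3)$ be Zoll metrics. Let $\gamma_\varepsilon$ be the unit speed $g_\varepsilon$-geodesic with the same initial point and direction as $\gamma$. Its variation field at $\varepsilon=0$ is $2\pi$-periodic. Write it as $Y+\eta\dot\gamma$, with $Y$ orthogonal to the plane of $\gamma$. Linearizing the unit speed condition and the geodesic equation gives
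\[
\dot\eta=-f,\qquad \ddot Y+Y=\nabla^\perp f .
\]
The loop $\gamma_\varepsilon$ is a critical point of the energy of $g_\varepsilon$, and its energy does not depend on $\varepsilon$. Hence $\int_0^{2\pi}(\partial_\varepsilon g_\varepsilon)(\dot\gamma_\varepsilon,\dot\gamma_\varepsilon)\,d\tau=0$. We differentiate this at $\varepsilon=0$ and integrate by parts to get
\[
0=\int_0^{2\pi}\big(T(\dot\gamma,\dot\gamma)+df(Y+\eta\dot\gamma)+2f\dot\eta\big)d\tau=\int_0^{2\pi}\big(T(\dot\gamma,\dot\gamma)+\nabla^\perp f\cdot Y-f^2\big)d\tau .
\]
Since $f$ is odd, $\nabla^\perp f$ is $\pi$-periodic. So $Y(\tau)$ equals $\frac12\int_0^\pi|\sin(\tau-\tau')|\nabla^\perp f(\tau')\,d\tau'$ plus a solution of $\ddot Y+Y=0$, and the latter does not contribute to the integral. This proves \eqref{eqsecondorder}, where $T_1$ is the sum of $f^2g_0-T$ and its pullback under the antipodal map.
\end{proof}

From now on, $x$ denotes a point of $\IR^n$ and $X=(1,x)$. For a smooth complex valued function $F$ on $\IR^n$ with compact support, put
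\[
GF=(-2F-x\cdot\nabla F,\;\nabla F).
\]
This is the gradient at $X$ of the function on $\{X_0>0\}$ that extends $F$ and is homogeneous of degree $-2$. For a line $\ell(u)=x_*+u\omega$ with $|\omega|=1$ and $x_*\perp\omega$, put
\[
\Psi_F(\ell)=(1+|x_*|^2)^2\iint_{\IR^2}|u-u'|\;GF(\ell(u))\cdot GF(\ell(u'))\,du\,du' .
\]
We identify $\IR^n$ with $\IC\times\IR^{n-2}$ and integrate over parallel lines in a plane:
\[
E_F(q,\phi)=\int_\IR\Psi_F(\ell_{p,q,\phi})\,dp,\qquad \ell_{p,q,\phi}(u)=\big(e^{i\phi}(u+ip),\,q,\,0,\dots,0\big).
\]
The value $E_F(q,\phi)$ depends only on the restriction of $F$ to $\{|x|\geq|q|\}$. It is continuous and $\pi$-periodic in $\phi$.

\begin{prop}\label{propplanes}
Let $f$ be odd and integrable, and assume that it vanishes near the equator. Put $F(x)=|X|^{-2}f(X/|X|)$. Then, for every $q$, the function $\phi\mapsto E_F(q,\phi)$ is a trigonometric polynomial of degree at most two.
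\end{prop}

\begin{proof}
The function $F$ has compact support. Let $\ell$ be a line as above and put $N=1+|x_*|^2$. Along $\ell$ we have $|X|^2=N+u^2$, and $X/|X|$ runs through half of a great circle $\gamma$. Its arc length $\tau$ satisfies
\[
d\tau=\frac{\sqrt N\,du}{|X|^2},\qquad |\sin(\tau-\tau')|=\frac{\sqrt N\,|u-u'|}{|X|\,|X'|}.
\]
Moreover, $\nabla^\perp f$ is $|X|^3$ times the component of $GF$ orthogonal to the plane of $\gamma$. This plane has the orthonormal basis $(0,\omega)$, $(1,x_*)/\sqrt N$. The components of $GF$ in these two directions are $\partial_uF$ and $-(2+u\partial_u)F/\sqrt N$. The adjoint of $2+u\partial_u$ is $1-u\partial_u$, and
\[
\partial_u\partial_{u'}|u-u'|=-2\delta(u-u'),\qquad (1-u\partial_u)(1-u'\partial_{u'})|u-u'|=-2u^2\delta(u-u').
\]
The left side of \eqref{eqsecondorder} therefore equals
\[
N^{-1/2}\Psi_F(\ell)+2\sqrt N\int_\IR(N+u^2)F^2\,du=N^{-1/2}\Psi_F(\ell)+2\int_0^\pi f^2\,d\tau .
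\]
Let $T_2=T_1-2f^2g_0$. For arbitrary $\omega\in\IR^n$, let $Q(x,\omega)$ be the value of $T_2$ at $X/|X|$ on the orthogonal projection of $(0,\omega)$ to $X^\perp$. This is a quadratic form in $\omega$. Along $\ell$ the projection is $\sqrt N\dot\gamma/|X|$, so \eqref{eqsecondorder} becomes
\[
\Psi_F(\ell)=\sqrt N\int_0^\pi T_2(\dot\gamma,\dot\gamma)\,d\tau=\int_\IR Q(\ell(u),\omega)\,du .
\]

We now apply John's operator. Consider the lines $x(u)=(u,\,p+m_1u,\,q+m_2u,\,0,\dots,0)$ with direction $\omega=(1,m_1,m_2,0,\dots,0)$, and put
\[
\psi(p,q,m_1,m_2)=\int_\IR Q(x(u),\omega)\,du .
\]
This is $|\omega|$ times the value of $\Psi_F$ on the line. For $u\to\pm\infty$, the integrand is $u^{-2}$ times a smooth function of $1/u$ and the four parameters. Hence we may differentiate under the integral sign. When $\partial_p\partial_{m_2}-\partial_q\partial_{m_1}$ is applied to the integrand, the terms containing a factor $u$ cancel, and $Q$ is replaced by $(\partial_{x_2}\partial_{\omega_3}-\partial_{x_3}\partial_{\omega_2})Q$. As $Q$ is quadratic in $\omega$, we obtain
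\[
(\partial_p\partial_{m_2}-\partial_q\partial_{m_1})^3\psi=0 .
\]

Since $F$ has compact support, $\psi$ vanishes for large $|p|+|q|$, locally uniformly in $(m_1,m_2)$. So $\bar\psi(q,m_1)=\int\psi(p,q,m_1,0)\,dp$ satisfies $\partial_q^3\partial_{m_1}^3\bar\psi=0$, and then $\partial_{m_1}^3\bar\psi=0$. For $|\phi|<\pi/2$ we have $E_F(q,\phi)=\cos^2\!\phi\;\bar\psi(q,\tan\phi)$, which is therefore a quadratic form in $\cos\phi$ and $\sin\phi$.
\end{proof}

For a function $\chi$ that vanishes for large arguments, put $\mathcal I\chi(s)=\int_s^\infty\chi(r)\,dr$.

\begin{lemma}\label{lemvolterra}
Let $l\geq2$, let $\chi\in C_c^\infty(\IR,\IC)$, and let $F(x)=\chi(|x|^2)(x_1+ix_2)^l$. Then, with $s=q^2$,
\[
E_F(q,0)=4\pi(-1)^ll!\;s(1+s)^3\,\mathcal I^l(\chi^2)(s)+\sum_{j_1+j_2+j_3\geq1}P_{j_1j_2j_3}(s)\;\mathcal I^{l+j_3}\big(\mathcal I^{j_1}\chi\cdot\mathcal I^{j_2}\chi\big)(s).
\]
Here the sum is finite, the indices are nonnegative, and the $P_{j_1j_2j_3}$ are polynomials.
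\end{lemma}

\begin{proof}
The quantity $E_F(q,0)$ is quadratic in $\chi$. We first evaluate the associated bilinear form on the pair $e^{-\lambda r},e^{-\mu r}$, where $\lambda,\mu>0$. Put $\kappa=\lambda+\mu$. Let $\mathcal R$ be the ring of polynomials in $1/\lambda$, $1/\mu$ and $1/\kappa$, and let $\mathfrak m\subset\mathcal R$ be the ideal generated by these three elements. Write
\[
w=u+ip,\qquad w'=u'+ip,\qquad d=u-u' .
\]
For a polynomial $P$ in $u,u',p$ we set
\[
[P]=\lambda\mu\,\kappa^l\int_{\IR^3}|d|\,e^{-\lambda|w|^2-\mu|w'|^2}P\;du\,du'\,dp .
\]

\emph{Step 1: Gaussian moments.} Substitute $W=(\lambda w+\mu w')/\kappa$. The change of variables from $(u,u',p)$ to $(W,d)$ preserves the measure, and
\[
w=W+\frac{\mu d}{\kappa},\qquad w'=W-\frac{\lambda d}{\kappa},\qquad p=\operatorname{Im}W,\qquad \lambda|w|^2+\mu|w'|^2=\kappa|W|^2+\frac{\lambda\mu}{\kappa}d^2 .
\]
The integral of $p^{2k}W^{r}e^{-\kappa|W|^2}$ over $\IC$ vanishes unless $r=2j$ with $0\leq j\leq k$. In that case it is a multiple of $\kappa^{-1-k-j}$. For $\epsilon\in\{0,\pm1\}$, the coefficient of $W^{2j}$ in $w^{l+\epsilon}(w')^{l-\epsilon}$ is a linear combination of the terms
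\[
\Big(\frac{\lambda\mu d^2}{\kappa^2}\Big)^{l-j}\Big(\frac\mu\lambda\Big)^{\epsilon+\iota},\qquad|\iota|\leq j .
\]
Finally, $\int_\IR|d|^{2r+1}e^{-\lambda\mu d^2/\kappa}=r!\,(\kappa/\lambda\mu)^{r+1}$. These three facts give
\begin{equation}\label{eqleading}
[w^l(w')^l]=\pi(-1)^ll! ,
\end{equation}
and they show that $[p^{2k}d^{2m}w^{l+\epsilon}(w')^{l-\epsilon}]$ is a linear combination of the terms
\[
\Big(\frac{\kappa}{\lambda\mu}\Big)^m\kappa^{-k}\Big(\frac\mu\lambda\Big)^{\epsilon+\iota},\qquad|\iota|\leq k .
\]
The elements
\[
\frac{\kappa}{\lambda\mu}=\frac1\lambda+\frac1\mu,\qquad \frac{\mu}{\lambda\kappa}=\frac1\lambda-\frac1\kappa,\qquad\frac{\lambda}{\mu\kappa}=\frac1\mu-\frac1\kappa
\]
lie in $\mathfrak m$. With the convention $\mathfrak m^0=\mathcal R$, we conclude that
\begin{equation}\label{eqlower}
[p^{2k}d^{2m}w^{l+\epsilon}(w')^{l-\epsilon}]\in(\mu/\lambda)^\epsilon\,\mathfrak m^{k+m}.
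\end{equation}
In addition, $[\,|w|^2P]=(-\partial_\lambda+1/\lambda+l/\kappa)[P]$, and likewise for $|w'|^2$ and $\mu$. These two operators map $\mathcal R$ into $\mathfrak m$.

\emph{Step 2: exponentials.} Let $x=(w,q,0,\dots,0)$ and $x'=(w',q,0,\dots,0)$. The gradient of $x_1+ix_2$ has square zero. Hence the product of the values of $G$ on $e^{-\lambda|x|^2}w^l$ and on $e^{-\mu|x'|^2}(w')^l$ is $\lambda\mu\,\Gamma$ times the product of these two functions, where
\[
\Gamma=4\,x\cdot x'-\frac{2l}{\mu}\frac{w}{w'}-\frac{2l}{\lambda}\frac{w'}{w}+\Big(2|x|^2-\frac{l+2}{\lambda}\Big)\Big(2|x'|^2-\frac{l+2}{\mu}\Big).
\]
The value of the bilinear form is therefore
\[
e^{-\kappa s}\kappa^{-l}\,\big[(1+s+p^2)^2\,\Gamma\,w^l(w')^l\big].
\]
We expand, using $|x|^2=s+|w|^2$, $|x'|^2=s+|w'|^2$ and $x\cdot x'=s+\frac12(|w|^2+|w'|^2-d^2)$. One term is $4s(1+s)^3w^l(w')^l$. By \eqref{eqlower} and the remark after it, the bracket of every other term lies in $\mathfrak m[s]$. By \eqref{eqleading}, the value is
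\begin{equation}\label{eqexponentials}
e^{-\kappa s}\kappa^{-l}\Big(4\pi(-1)^ll!\;s(1+s)^3+\sum_{j_1+j_2+j_3\geq1}P_{j_1j_2j_3}(s)\,\lambda^{-j_1}\mu^{-j_2}\kappa^{-j_3}\Big).
\end{equation}
By analytic continuation, this holds whenever $\lambda$ and $\mu$ have positive real parts.

\emph{Step 3: general profiles.} Fourier inversion for $e^r\chi(r)$ expresses $\chi$ as a superposition of the functions $e^{-\lambda r}$ with $\operatorname{Re}\lambda=1$, with a rapidly decreasing density. The operator $\mathcal I$ multiplies $e^{-\lambda s}$, $e^{-\mu s}$ and their product by $1/\lambda$, $1/\mu$ and $1/\kappa$, respectively. Integrating \eqref{eqexponentials} over $\lambda$ and $\mu$ proves the lemma.
\end{proof}

We now have all the ingredients for the remaining theorem.

\begin{proof}[Proof of Theorem \ref{thmB}]
If the restrictions are affine, then $f$ is integrable by Theorem~\ref{thmA}. Conversely, let $f$ be integrable and let $F$ be as in Proposition~\ref{propplanes}. Central projection maps the northern parallels homothetically to the spheres around the origin. Hence, for $x\neq0$,
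\[
F(x)=\sum_{j=0}^lF_j(|x|^2,x),
\]
where $F_j(r,\cdot)$ is a homogeneous harmonic polynomial of degree $j$ that depends smoothly on $r>0$ and vanishes for large $r$. Suppose that $f$ is not affine on every parallel. Since $f$ is odd, we can then take $l\geq2$ and $F_l\not\equiv0$.

For $O\in\SO(n,\IC)$ put $F^O(x)=\sum_jF_j(|x|^2,Ox)$, and fix $q\neq0$. The Fourier coefficient of $e^{2il\phi}$ in $E_{F^O}(q,\phi)$ is a polynomial in the entries of $O$. For real $O$ it vanishes by Proposition~\ref{propplanes}, because $2l>2$ and the rotated copies of $f$ are integrable. As $\SO(n)$ is Zariski dense in $\SO(n,\IC)$, it vanishes for all $O$.

A nonzero harmonic polynomial is not divisible by $x\cdot x$. So there is $\zeta\in\IC^n\setminus\{0\}$ with $\zeta\cdot\zeta=0$ such that $\chi(r)=F_l(r,\zeta)$ is not identically zero. Consider the complex rotation that multiplies $x_1+ix_2$ by $N$ and $x_1-ix_2$ by $1/N$. The group $\SO(n,\IC)$ is transitive on nonzero null vectors. Composing with a suitable fixed element, we therefore obtain $O_N\in\SO(n,\IC)$ with $O_Nx/N\to(x_1+ix_2)\zeta$ as $N\to\infty$. Then
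\[
N^{-l}F^{O_N}\longrightarrow F_*\coloneqq\chi(|x|^2)(x_1+ix_2)^l
\]
in $C^1$ on $\{|x|\geq|q|\}$. So the coefficient of $e^{2il\phi}$ in $E_{F_*}(q,\phi)$ vanishes as well. But $E_{F_*}(q,\phi)=e^{2il\phi}E_{F_*}(q,0)$, and hence
\[
E_{F_*}(q,0)=0\qquad\text{for all }q\neq0 .
\]

Let $s_0=\sup\{r:\chi(r)\neq0\}\in(0,\infty)$. We modify $\chi$ on $\{r<s_0/2\}$ so that it lies in $C_c^\infty(\IR,\IC)$. This does not change $E_{F_*}(q,0)$ for $q^2>s_0/2$. Thus the right side in Lemma~\ref{lemvolterra} vanishes for $s>s_0/2$. We divide it by $s(1+s)^3$ and differentiate $l$ times. This gives
\[
\chi^2=\sum_{j_1+j_2+j_3\geq1}C_{j_1j_2j_3}\;\mathcal I^{j_3}\big(\mathcal I^{j_1}\chi\cdot\mathcal I^{j_2}\chi\big)\qquad\text{on }(s_0/2,\infty),
\]
with finitely many smooth coefficients $C_{j_1j_2j_3}$. Let $M_\delta$ be the maximum of $|\chi|$ on $[s_0-\delta,s_0]$. Every summand contains at least one integration, and $\chi$ vanishes beyond $s_0$. Hence $M_\delta^2\leq C\delta M_\delta^2$ for all small $\delta>0$, with $C$ independent of $\delta$. So $M_\delta=0$ for small $\delta$, which contradicts the definition of $s_0$.
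\end{proof}

\end{document}
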